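\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tO}{\tilde{O}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Validation of Topological Quantum Circuits\\in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Topological quantum computing (TQC) protects a computation by carving defects into a 3-dimensional lattice of entangled qubits. Optimization reshapes the defects, and the result has to be validated against its specification. Existing methods either simulate the lattice, which grows with the code distance, or translate the defects into a diagram, which can be quadratically larger than their description. We show that the function of a defect geometry of size $s$ is captured exactly by a system of XOR equations with $O(s\log^3 s)$ terms, computed directly from the coordinates. A complete stabilizer table, or a second geometry, can then be checked by a randomized procedure in time $\tO(s^2)$ and memory $\tO(s)$, independently of the lattice volume. After a local edit the verdict can be updated in time $\tO(s^{1.407})$. Conversely, every sparse linear system over $\F$ is a validation problem of linear size. Validation and sparse linear solvability therefore have the same complexity, up to logarithmic factors and the time to read the table.
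\end{abstract}

\section{Introduction}

A large quantum computer will spend most of its qubits and most of its time on error correction. In topological quantum computation (TQC) \cite{RHG07,FG09} the hardware prepares a regular 3-dimensional cluster of qubits, and a program is a geometry of \emph{defects} inside it. The cost of the program is its volume, so geometries are deformed and bridged until they are compact \cite{FD12}. After these steps the original gates can no longer be read off, and a tool must decide whether the function has been preserved.

The first such tool is the cross-level validation of Paler, Devitt, Nemoto and Polian \cite{PDNP14}. It maps the geometry to physical qubits and runs a stabilizer simulation \cite{AG04} for each row of the specification. For $n$ rows and $t$ layers of $\mu$ qubits the worst-case cost is $O(nt\mu^3)$. Later algorithms verify a stabilizer circuit for all measurement outcomes at once \cite{KBP23}, or accelerate the simulation of a cluster by a tree decomposition \cite{GGKS24}. Their cost still grows with the lattice.

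A second line of work stays at the logical level. Correlation surfaces have been encoded by Boolean expressions \cite{Pal14}, and braided defects have been translated into ZX diagrams \cite{HEMN20,KHHB25,Pal25}. Most recently, Paler and Moflic \cite{PM26} wrote the surfaces of a ZX diagram as XOR equations, for which Gaussian elimination gives a polynomial bound. This route has its own bottleneck. A geometry made of $s$ straight pieces can contain $\Theta(s^2)$ linked pairs of loops, and each pair costs a crossing in a planar diagram and a term in the equations. Even after each loop is merged into one variable, a dense matrix with $\Theta(s)$ rows remains. Eliminating it takes $\Theta(s^2)$ memory and $O(s^\omega)$ time, where $\omega>2$ is the exponent of the matrix multiplication algorithm in use. We know of no better earlier bound in terms of $s$.

In this paper we avoid both the lattice and the crossings. We prove, starting from the physical cluster, that the function of a geometry is described by $O(s\log^3 s)$ XOR terms, however many loops are linked. The whole specification is then tested by a single solvability question. This gives validation in near-quadratic time and near-linear memory, a faster variant for deep and narrow circuits, and subquadratic re-validation after an edit. We also prove a converse: any lower exponent for validation would be a lower exponent for general sparse systems over $\F$, where the quadratic bound dates from 1986 \cite{Wie86}.

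Several ingredients are known. The description of correlation surfaces by chains, and the principle that only the topology of the defects matters, are due to Raussendorf, Harrington and Goyal \cite{RHG07}. Counting undercrossings is the classical way to compute a linking number, and Bar-Natan et al.\ \cite{BBHS21} showed that 3-dimensional structure can beat the crossing count. We also use the dyadic decomposition behind range trees \cite{Ben80} and the random test of Freivalds \cite{Fre79}. The contribution is the near-linear reduction for arbitrary box geometries, its converse, and the resulting bounds.

\section{Background}

All vectors and matrices are over $\F$. Sets are identified with their indicator vectors, so that $+$ is symmetric difference and $\ip{\cdot}{\cdot}$ is the parity of an intersection. The notation $\tO$ hides polylogarithmic factors, and a coordinate fits into a machine word.

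\subsection{Stabilizer Formalism}

Up to phase, a Pauli operator on $n$ qubits is $X(a)Z(b)$ with $a,b\in\F^n$, written $(a|b)$. A \emph{stabilizer table} $ST$ lists $n$ independent commuting operators. With signs, it determines a unique state. Changing the signs changes this state by a Pauli operator, called a \emph{byproduct}. Byproducts are tracked in software, and validation ignores them.

\subsection{Topological Quantum Computation}

The cluster fills a region $\Omega=[0,L_1]\times[0,L_2]\times[0,L_3]$ of unit cubes, with one qubit on every edge and on every face. A \emph{dual edge} joins the centres of two adjacent cubes, and is identified with the face that it crosses.

Let $\partial$ be the boundary map. For a set $\alpha$ of edges, let $\delta\alpha$ be the set of faces having an odd number of edges in $\alpha$. Then $\ip{\delta\alpha}{c}=\ip{\alpha}{\partial c}$ for every set $c$ of faces. The cluster state is stabilized by all operators
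\[
K(c)=X(c)Z(\partial c),\qquad K(\alpha)=X(\alpha)Z(\delta\alpha).
\]

We use the following standard properties of cubic lattices. A cycle of edges inside a box bounds a set of faces inside that box. Dually, a cycle of dual edges inside a box of the dual lattice equals $\delta\alpha$ for a set $\alpha$ of edges whose midpoints lie in that box. A set of faces of $\Omega$ without boundary equals $\partial W$ for a set $W$ of cubes. Finally, $\ip{\rho}{\partial W}=W(t)+W(t')$ for every dual path $\rho$ from cube $t$ to cube $t'$.

\subsection{Sparse Linear Systems}
\label{sec:sparse}

A system has \emph{size} $N$ if it has at most $N$ equations, unknowns and nonzero coefficients. We rely on two published results.

\begin{description}
\item[(W)] A solution of a solvable system of size $N$, singular or not, can be found with probability at least $1/2$ in time $\tO(N^2)$ and memory $\tO(N)$ \cite{Wie86,KS91}.
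\item[(R)] The rank of an $N\times N$ matrix can be maintained, with high probability, in time $\tO(N^{1.407})$ per changed entry, after preprocessing in time $\tO(N^\omega)$ \cite{BNS19}.
\end{description}

Both may compute in an extension field of logarithmic degree, which affects neither rank nor solvability. For any $\Theta$ and $h$, exactly one of the systems $\Theta\zeta=h$ and $\{\Theta^T\eta=0,\ h^T\eta=1\}$ is solvable. Running (W) on both, and checking its answers, therefore decides solvability without error in expected time $\tO(N^2)$.

\section{Validation of TQC Circuits}

We keep the setting of \cite{PDNP14}. The injection points and their rotated measurements are the same in the specification and in the implementation, so only the stabilizer part has to be compared. Logical inputs and outputs are closed with the geometry of an injection point. All these special qubits are called \emph{pins}, and the function of the circuit is the state left on the pins when every other qubit has been measured.

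\subsection{Problem Statement}

A \emph{primal box} is a product of three closed intervals with integer endpoints. A \emph{dual box} has its endpoints in $\mathbb{Z}+\frac12$ instead. Intervals may be single points. A straight defect is thus one box, whatever its length and thickness.

A \emph{geometry} in $\Omega$ consists of primal boxes with union $\N$, dual boxes with union $\N^*$, a set $P$ of edges not contained in $\N$ (the primal pins), and a set $Q$ of dual edges not contained in $\N^*$ (the dual pins). Each endpoint of a pin is listed once as a one-point box of the same type. The point sets $\N\cup P$ and $\N^*\cup Q$ must be disjoint.

Boxes of the same type may touch or overlap arbitrarily, so bridges and accidental merges are covered. The nonempty intersection of two such boxes is a \emph{contact}. Boxes, contacts and pins are called \emph{items}, and the \emph{size} $s$ of the geometry is the number of items. The number of pins is $n$. Orthogonal intersection reporting \cite{EM81} lists the contacts and checks disjointness in time $\tO(s)$.

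Let $A$ be the set of edges contained in $\N$, and $B$ the set of dual edges contained in $\N^*$. The qubits in $A\cup B$ are measured in the $Z$-basis, and all other qubits except the pins in the $X$-basis. By convention, the names $X$ and $Z$ are exchanged on the dual pins.

A \emph{correlation surface} is a set $c$ of faces with $c\cap B=\emptyset$ and $\partial c\subseteq A\cup P$. The \emph{code} of the geometry is the subspace
\[
C=\{(\partial c|_P,\ c|_Q) : c\text{ is a correlation surface}\}\subseteq\F^n .
\]

\begin{lemma}\label{lem:state}
For every measurement outcome, the pins are left in a pure state whose stabilizers are, up to sign, the operators $(a|b)$ with $a\in C^\perp$ and $b\in C$.
\end{lemma}

\begin{proof}
Let $c$ be a correlation surface with pin vector $b$. Then $K(c)$ is $Z(b)$ on the pins times a product of measured observables. Hence $\pm Z(b)$ stabilizes the pins, and the sign is the parity of those outcomes.

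Let $a=(a_P,a_Q)\in C^\perp$. The functional $c\mapsto\ip{\delta a_P+a_Q}{c}$ vanishes on all correlation surfaces, so it is a combination of the linear constraints that define them. That is, $\delta a_P+a_Q=\beta+\delta\alpha_0$ with $\beta\subseteq B$ and $\alpha_0$ disjoint from $A\cup P$. The set $\alpha=a_P+\alpha_0$ avoids $A$ and satisfies $\delta\alpha=a_Q+\beta$. So $K(\alpha)$ is $X(a)$ on the pins times a product of measured observables.

We have found $\dim C+\dim C^\perp=n$ independent stabilizers, and these generate the whole group. \qed
\end{proof}

The geometry is \emph{valid} for $ST$ if every row $(a|b)$ satisfies $a\in C^\perp$ and $b\in C$. By Lemma~\ref{lem:state}, this holds exactly when the hardware produces the specified state, up to byproducts, for all outcomes.

\subsection{From the Cluster to the Boxes}

For a primal box $i$, let $p_i$ be its least corner. For a lattice point $t$ of the box, let $\rho_i(t)$ be the path from $p_i$ to $t$ that follows the three axes in turn. Define a graph $G$ whose vertices are the primal boxes, and give each of its edges $e$ a lattice path $\gamma_e$:
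\begin{itemize}
\item A contact $e$ between boxes $i$ and $j$ is an edge $ij$, with $\gamma_e=\rho_i(t_e)+\rho_j(t_e)$. Here $t_e$ is the least corner of the contact.
\item A pin $e$ joins its two one-point boxes, and $\gamma_e$ is the pin itself.
\end{itemize}
Each $\gamma_e$ is a sum of at most six straight segments. Put $\gamma(x)=\sum_e x_e\gamma_e$, and let $D$ be the vertex--edge incidence matrix of $G$. If $Dx=0$, then $\gamma(x)$ is a cycle. The dual boxes define $p^*_i$, $\rho^*_i$, $G^*$, $\gamma^*_f$ and $D_*$ in the same way.

Call the third axis vertical. The \emph{curtain} $\kappa(g)$ of a horizontal edge $g$ is the column of faces between $g$ and the floor of $\Omega$. The curtain of a vertical edge is empty, and $\kappa$ is extended linearly. For a cycle $z$ the vertical sides of the columns cancel, so $\partial\kappa(z)+z$ is a cycle in the floor. Adding the floor faces that it bounds gives a set $\bar\kappa(z)$ with $\partial\bar\kappa(z)=z$. No dual edge crosses the floor. Hence the \emph{crossing matrix}
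\[
M_{fe}=\ip{\gamma^*_f}{\kappa(\gamma_e)}
\]
satisfies $(Mx)_f=\ip{\gamma^*_f}{\bar\kappa(\gamma(x))}$ whenever $Dx=0$.

\begin{theorem}\label{thm:exact}
A vector $v=(v_P,v_Q)$ belongs to $C$ if and only if there are bits $x$ on the edges of $G$ and bits $w$ on the vertices of $G^*$ such that
\begin{equation}\label{eq:sys}
Dx=0,\qquad x|_P=v_P,\qquad Mx+D_*^Tw=v_Q .
\end{equation}
In the last equation $v_Q$ is extended by zeros on the dual contacts.
\end{theorem}

\begin{proof}
\emph{Cycles can be moved onto $G$.} Write $z\approx z'$ if $z+z'$ bounds a set of faces contained in $\N$. Let $t$ be a lattice point of the contact $e$ between $i$ and $j$, and let $\tau$ be a path from $t$ to $t_e$ inside the contact. Then $\rho_i(t)+\tau+\rho_i(t_e)$ is a cycle in box $i$, and the same holds for $j$. Adding the two cycles gives
\begin{equation}\label{eq:switch}
\rho_i(t)\approx\rho_j(t)+\gamma_e .
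\end{equation}

For every lattice point $t\in\N$ choose a box $o(t)$ that contains it, taking the one-point box if $t$ is the endpoint of a pin. Put $\rho(t)=\rho_{o(t)}(t)$. An edge $g=tt'$ of $A$ lies in some box $i$, so $g\approx\rho_i(t)+\rho_i(t')$. By (\ref{eq:switch}),
\[
g\approx\rho(t)+\rho(t')+\gamma(x^g),
\]
where $x^g$ is the walk $o(t),i,o(t')$ along contacts, with steps between equal boxes omitted. The same relation holds for a pin $g$, with $x^g=g$. In both cases $Dx^g=o(t)+o(t')$.

Sum these relations over the edges of a cycle $z\subseteq A\cup P$. Every lattice point occurs an even number of times. We obtain a vector $x$ with $Dx=0$, $x|_P=z|_P$ and $z\approx\gamma(x)$.

\emph{A surface gives a solution.} Let $c$ be a correlation surface with pin vector $v$, and take $x$ as above for $z=\partial c$. Then $\partial(c+u)=\gamma(x)$ for a set $u$ of faces in $\N$. By disjointness, $u$ avoids $B\cup Q$. The set $c+u+\bar\kappa(\gamma(x))$ has no boundary, so it equals $\partial W$. Put $w_i=W(p^*_i)$. Pairing with $\gamma^*_f$ for an edge $f=ij$ of $G^*$ gives
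\[
\ip{\gamma^*_f}{c}+(Mx)_f=w_i+w_j .
\]
The first term is $v_f$ if $f$ is a pin. It is $0$ if $f$ is a contact, because then $\gamma^*_f\subseteq B$. Thus (\ref{eq:sys}) holds.

\emph{A solution gives a surface.} Let $(x,w)$ solve (\ref{eq:sys}), and put $c_0=\bar\kappa(\gamma(x))$. A dual cycle inside a dual box equals $\delta\alpha$, where the edges of $\alpha$ meet $\N^*$ and so are not in $A\cup P$. Its pairing with $c_0$ is therefore $\ip{\alpha}{\gamma(x)}=0$. For a cube $t$ whose centre lies in the dual box $i$, define
\[
W_i(t)=w_i+\ip{\rho^*_i(t)}{c_0}.
\]
If $\phi=tt'$ is a dual edge in this box, then $\rho^*_i(t)+\phi+\rho^*_i(t')$ is such a cycle, and hence
\begin{equation}\label{eq:step}
W_i(t)+W_i(t')=c_0(\phi).
\end{equation}
It follows that $W_i+W_j$ is constant on a contact $f=ij$. At the least corner of the contact its value is $w_i+w_j+(Mx)_f=0$. So the $W_i$ agree wherever they overlap. Let $W$ be their common extension, with value zero on all remaining cubes, and set $c=c_0+\partial W$.

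By (\ref{eq:step}), $c$ avoids $B$. Its boundary $\gamma(x)$ lies in $A\cup P$ and restricts to $v_P$ on $P$. On a dual pin $f=ij$ we have $c(f)=(Mx)_f+w_i+w_j=v_f$. Thus $v\in C$. \qed
\end{proof}

The last step is constructive. A solution yields the physical surface $c$, and with it the measurement outcomes that determine the sign in Lemma~\ref{lem:state}.

\subsection{Removing the Crossings}

System (\ref{eq:sys}) has $O(s)$ unknowns, but $M$ can be dense. For example, place $k$ primal rectangles in parallel planes, and thread the $i$-th of $k$ dual rectangles through the first $i$ of them. This geometry has size $O(k)$ and $k(k+1)/2$ linked pairs. We now show that $M$ never has to be written down.

A \emph{presentation} of size $N$ of a code $C$ is a system $\Phi\xi=\Psi v$ of size $N$ that is solvable for $\xi$ exactly when $v\in C$.

\begin{theorem}\label{thm:sparse}
The code of a geometry of size $s$ has a presentation of size $O(s\log^3 s)$, which can be computed in time $\tO(s)$.
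\end{theorem}

\begin{proof}
The entry $M_{fe}$ is a sum over pairs of a primal segment $\sigma$ of $\gamma_e$ and a dual segment $\tau$ of $\gamma^*_f$. A pair contributes only if the two segments are horizontal and perpendicular. Suppose that
\[
\sigma=[\sigma_1,\sigma_1']\times\{\sigma_2\}\times\{\sigma_3\},\qquad
\tau=\{\tau_1\}\times[\tau_2,\tau_2']\times\{\tau_3\}.
\]
The other orientation is symmetric. The segment $\tau$ crosses the curtain of $\sigma$ exactly when $\sigma_1<\tau_1<\sigma_1'$, $\tau_2<\sigma_2<\tau_2'$ and $\tau_3<\sigma_3$. A primal coordinate never equals a dual one. Writing $[\cdot]$ for a truth value, we have modulo $2$
\begin{equation}\label{eq:cross}
\ip{\tau}{\kappa(\sigma)}=\big([\sigma_1<\tau_1]+[\sigma_1'<\tau_1]\big)\big([\sigma_2<\tau_2]+[\sigma_2<\tau_2']\big)\,[\tau_3<\sigma_3].
\end{equation}

Replace all coordinates by their ranks, written with $\ell=O(\log s)$ bits. For two $\ell$-bit numbers $y$ and $y'$,
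\[
[y<y']=\sum_{\pi}\,[\pi0\text{ is a prefix of }y]\,[\pi1\text{ is a prefix of }y'],
\]
where $\pi$ ranges over the bit strings shorter than $\ell$. Indeed, only the longest common prefix of $y$ and $y'$ can contribute.

So each factor of (\ref{eq:cross}) is the inner product of a vector determined by $\sigma$ with a vector determined by $\tau$. The numbers of nonzero entries are at most $(2\ell,\ell)$, $(\ell,2\ell)$ and $(\ell,\ell)$ for the three factors. Taking tensor products writes (\ref{eq:cross}) as the inner product of two vectors with at most $2\ell^3$ nonzero entries each. Use disjoint index sets for the two orientations, and sum over the segments of each path. This gives
\[
M=M_1M_2,
\]
where every row of $M_1$ and every column of $M_2$ has at most $12\ell^3$ nonzero entries. Only the $O(s\ell^3)$ inner indices that occur are kept, and they are numbered by sorting.

With one new unknown $r_k$ for each inner index $k$, system (\ref{eq:sys}) becomes
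\begin{equation}\label{eq:sparse}
Dx=0,\qquad x|_P=v_P,\qquad r+M_2x=0,\qquad M_1r+D_*^Tw=v_Q .
\end{equation}
This is the required presentation, with $\xi=(x,w,r)$. \qed
\end{proof}

\subsection{Validation Procedure}

A presentation of $C$ also describes $C^\perp$. The vector $\Psi v$ lies in the image of $\Phi$ exactly when $\eta^T\Psi v=0$ for all $\eta$ with $\Phi^T\eta=0$. Hence $C^\perp=\{\Psi^T\eta:\Phi^T\eta=0\}$. The operator $(a|b)$ is therefore a stabilizer of the pins, up to sign, if and only if the system
\begin{equation}\label{eq:test}
\Phi\xi=\Psi b,\qquad \Phi^T\eta=0,\qquad \Psi^T\eta=a
\end{equation}
is solvable for $(\xi,\eta)$. Algorithm~\ref{alg:val} applies this test to random sums of rows.

\begin{algorithm}[t]
\caption{Validation from the boxes}\label{alg:val}
\begin{algorithmic}[1]
\REQUIRE A geometry, a table $ST$, and a number of rounds $\lambda$
\STATE List the contacts and build $G$, $G^*$ and their paths
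\STATE Build the presentation $(\Phi,\Psi)$ of (\ref{eq:sparse})
\FOR{$\lambda$ rounds}
  \STATE $(a|b)\leftarrow$ the sum of a uniformly random subset of the rows of $ST$
  \IF{system (\ref{eq:test}) has no solution}
    \RETURN invalid
  \ENDIF
\ENDFOR
\RETURN valid
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:test}
Algorithm~\ref{alg:val} accepts every valid geometry, and accepts an invalid one with probability at most $2^{-\lambda}$. Apart from time $\tO(s)+O(\lambda n^2)$, its work consists of $\lambda$ solvability questions of size $O(s\log^3 s)$.
\end{lemma}

\begin{proof}
The subsets of rows whose sum passes (\ref{eq:test}) form a subspace of $\F^n$. It is the whole space if the geometry is valid. Otherwise it is a proper subspace, and contains at most half of the subsets. The cost follows from Theorem~\ref{thm:sparse}. \qed
\end{proof}

After a rejection, a faulty row is located with $O(\log n)$ further questions. Split the failing subset into two halves, at least one of which fails, and repeat.

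\section{Results}

The results in this section are worst-case bounds, and no experiments are reported. The first one also covers the comparison of a compressed geometry with its original, for which no table needs to be formed.

\begin{theorem}\label{thm:main}
A geometry of size $s$ can be validated against a stabilizer table, or against another geometry of size at most $s$ with the same pins, in expected time $\tO(\lambda s^2)$ and working memory $\tO(s)$. Valid geometries are always accepted, and invalid ones with probability at most $2^{-\lambda}$.
\end{theorem}

\begin{proof}
For a table, combine Lemma~\ref{lem:test} with Section~\ref{sec:sparse} and use $n\le s$.

Two geometries have the same function exactly when their codes $C_1$ and $C_2$ are equal, by Lemma~\ref{lem:state}. Let $\Gamma=(\Phi_1\ \Psi_1)$ be the matrix of the presentation of $C_1$. Draw $\zeta$ uniformly, and repeat (W) until it finds some $\zeta'$ with $\Gamma\zeta'=\Gamma\zeta$. The solver sees only $\Gamma\zeta$, so $\zeta+\zeta'$ is uniform in $\ker\Gamma$. Its $v$-part is then uniform in $C_1$, because the projection of $\ker\Gamma$ onto $C_1$ is linear and surjective. Test whether $v\in C_2$, and do the same with the two geometries exchanged. If $C_1\ne C_2$, one of the two inclusions fails, and this is detected with probability at least $1/2$. Repeat $\lambda$ times. \qed
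\end{proof}

This proof uses nothing about the codes except their presentations. The XOR equations of \cite{PM26} for a phase-free ZX diagram with $m$ wires form a presentation of size $O(m)$. So the lattice-surgery circuits described by such diagrams can be validated in time $\tO(m^2)$ as well.

Deep circuits admit a better bound. Let the first axis be time, and let the \emph{width} $q$ be the largest number of items that meet a plane of constant time. The sweep below is the counterpart of the layered simulation in \cite{PDNP14}, with items in place of physical qubits.

\begin{theorem}\label{thm:width}
Validation against a table takes time $\tO(s)+O(\lambda(n^2+s\,q^{\omega-1}))$, with the error guarantee of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Call the first and the last time of an item its events. There are $2s$ events, and at most $4q$ of them lie in any window $[t,t+1)$. A greedy choice therefore gives integers $0=t_0<\dots<t_m=L_1$ with $m=O(s/q)$ and $O(q)$ events in each slab $[t_{j-1},t_j+\frac12]$. An item that meets a slab either has an event in it or meets its first plane. So each slab meets $O(q)$ items.

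Cut the primal boxes at the times $t_j$, and the dual boxes at the times $t_j+\frac12$, into closed pieces. This changes neither $\N$ nor $\N^*$, and hence not $C$. Every new item in a slab arises from an old item that meets the slab, and each old item produces $O(1)$ of them. So each slab still meets $O(q)$ items, and now every path $\gamma_e$ or $\gamma^*_f$ stays within $O(1)$ consecutive slabs. Curtains are vertical, so $M_{fe}=0$ unless the time ranges of the two paths overlap.

Use (\ref{eq:sys}) itself as the presentation, computing its entries from (\ref{eq:cross}). When unknowns and equations are ordered by slab, system (\ref{eq:test}) has $m$ blocks of order $O(q)$ and $O(1)$ nonzero block diagonals. Eliminate the unknowns slab by slab. Each step brings $O(q)$ equations in $O(q)$ unknowns to echelon form, in time $O(q^\omega)$ \cite{IMH82}. It rejects if an equation $0=1$ appears, drops the equations whose pivot belongs to the current slab, and carries the other nonzero equations forward. One round costs $O(mq^\omega)=O(sq^{\omega-1})$. \qed
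\end{proof}

An optimizer changes a geometry in many small steps, and may want a verdict after each one. An \emph{edit} of cost $g$ inserts and deletes $g$ items in total, counting all affected contacts. It must leave a geometry with the same named pins, which may have moved. A box may be moved arbitrarily far, so an edit of constant cost can change $\Theta(s)$ linking numbers.

\begin{theorem}\label{thm:dyn}
Let a geometry of size at most $s$, in a region of side at most $L$, undergo polynomially many edits. After preprocessing in time $\tO(s^\omega)$, its validity for a fixed table can be updated in time $\tO(g\,s^{1.407})$ per edit of cost $g$. Here $\tO$ also hides powers of $\log L$. With high probability all verdicts are correct, even if the edits depend on earlier verdicts.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{thm:sparse}, use doubled coordinates instead of ranks, so that $\ell=O(\log L)$. The entries contributed by an item then depend only on that item and on the boxes that it joins. Reserve $O(s\ell^3)$ rows and columns, and assign them to items and inner indices as needed, using a dictionary with reference counts. An unused inner index keeps the equation $r_k=0$, and all other unused rows and columns are zero. Each pin keeps its equation, so $\Psi$ never changes. An edit changes $O(g\ell^3)$ entries of $\Phi$.

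Draw $\lambda=O(\log s)$ random sums of rows once, at the start. Let $\Theta$ be the coefficient matrix of (\ref{eq:test}), and let $h_1,\dots,h_\lambda$ be the resulting right-hand sides, which stay fixed. All $\lambda$ tests pass exactly when $\Theta$ and $(\Theta\ h_1\cdots h_\lambda)$ have equal rank. Pad both matrices to square shape and maintain their ranks by (R).

For correctness, consider the edits that the optimizer would make if every verdict were right. This sequence is independent of our random choices, and the first wrong verdict, if any, occurs on it. A union bound over the sequence completes the proof. \qed
\end{proof}

It remains to ask whether the exponent in Theorem~\ref{thm:main} can be lowered. The next theorem shows that this is a question about linear algebra alone.

\begin{theorem}\label{thm:equiv}
For every $\theta\ge1$, the following are equivalent for randomized algorithms with bounded error.
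\begin{enumerate}
\item Geometries of size $s$ with $n$ pins can be validated against a table in time $\tO(s^\theta)+O(n^2)$.
\item Geometries of size $s$ with one pin can be validated in time $\tO(s^\theta)$.
\item Solvability of systems of size $N$ over $\F$ can be decided in time $\tO(N^\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement 3 implies statement 1 by Lemma~\ref{lem:test} with a constant $\lambda$, after the error of the solver has been reduced by repetition. Statement 1 contains statement 2.

For the remaining implication, take a system of size $N$ with $m$ equations and $k$ unknowns. Write it as $\sum_{j=0}^k\Lambda_{ij}x_j=0$ with $x_0=1$, where column $0$ holds the right-hand side. In the region $[0,2k+4]\times[0,m]\times[0,3]$ consider the rectangles
\[
R_j=\{2j+2\}\times[0,m]\times[0,1],\qquad j=0,\dots,k.
\]
Their boundaries are the primal defects, except that one edge of $\partial R_0$ is the pin.

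Equation $i$ becomes a dual loop in the plane with second coordinate $i-\frac12$. The loop runs along the first axis from $\frac12$ to $2k+\frac72$ at height $\frac32$, and returns at height $\frac52$. For each $j$ with $\Lambda_{ij}=1$, the outward strand descends to height $\frac12$ between the coordinates $2j+\frac32$ and $2j+\frac52$. So loop $i$ crosses $R_j$ exactly $\Lambda_{ij}$ times. All loops are simple and pairwise disjoint. Taking their straight pieces as boxes gives a geometry of size $O(N)$, which is built in time $\tO(N)$.

The sets of faces with boundary in $A\cup P$ are exactly those of the form $c=\sum_jx_jR_j+\partial W$, and the pin value of such a set is $x_0$. Its pairing with loop $i$ is $\sum_j\Lambda_{ij}x_j$, which must vanish if $c$ avoids $B$. Conversely, suppose that all these sums vanish. Walk once around each dual loop, and switch the value of $W$ at every crossing of $\sum_jx_jR_j$. The number of switches is even, so $W$ is well defined, and $c$ avoids $B$.

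Thus $1\in C$ exactly when the system is solvable. In other words, the system is solvable if and only if the geometry is valid for the table with the single row $Z$. \qed
\end{proof}

To our knowledge, statement 3 is not known for any $\theta<2$. In the construction above, changing one coefficient adds or removes one descent, which is an edit of constant cost. So the converse extends to the incremental setting of Theorem~\ref{thm:dyn}.

The bounds have limits. Theorem~\ref{thm:equiv} is an equivalence, not an unconditional lower bound. The logarithmic factors in Theorem~\ref{thm:main} are large, and we make no claim about small instances. For geometries so tightly packed that they fit into a lattice of $O(s)$ cells, simulation along a tree decomposition \cite{GGKS24} can be faster than Theorems~\ref{thm:main} and~\ref{thm:width}. Finally, as in \cite{PDNP14}, only the function is validated, and not the code distance or the timing of adaptive measurements.

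\section{Conclusion}

The function of a topological circuit, as realized on the physical cluster, is described by a linear system that is larger than the list of its boxes, contacts and pins only by a polylogarithmic factor. This gives validation in near-quadratic time and near-linear memory for any lattice volume and any number of crossings. It also gives subquadratic re-validation, as needed for the validation-guided synthesis proposed in \cite{PDNP14}. The reduction works in both directions, so a better worst-case exponent requires a better algorithm for sparse systems over $\F$. A natural next step is to certify the code distance of a geometry at a similar cost.

\end{document}
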